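\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{remark}{\sc Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ldiv}{L^2_{\operatorname{div}}}
\newcommand{\Hdiv}{H^1_{\operatorname{div}}}
\newcommand{\fa}{{\mathfrak a}}

\title[Navier-Stokes equations with surface tension]
{A short proof of unique solvability for the free-boundary
Navier-Stokes equations with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Coutand and Shkoller on the local
existence and uniqueness of viscous capillary flow with initial velocity in
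$H^2$. After the stationary Stokes flow driven by the curvature is subtracted,
the linearized problem becomes a triangular pair of self-adjoint parabolic
equations, which are solved by eigenfunction expansion. The velocity is
obtained with no assumption on the time derivative of the force. One assertion
of the original theorem, the square integrability of the time derivative of the
pressure, is false under the hypothesis printed there. We give a
counterexample, and prove the assertion under a necessary and sufficient
condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A viscous incompressible liquid initially fills a smooth bounded open set
$\Omega_0\subset\R^3$ with boundary $\Gamma_0$, and moves under surface tension
and a body force $f$. Its velocity $u$, pressure $p$ and flow map $\eta$
satisfy
\begin{subequations}\label{ns}
\begin{alignat}{2}
u_t+(u\cdot\nabla)u-\nu\triangle u+\nabla p&=f
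 &\quad&\text{in }\Omega(t)=\eta(t,\Omega_0),\\
\dv u&=0&&\text{in }\Omega(t),\\
(\nu\Def u-pI)\,n&=\sigma\mathcal H\,n&&\text{on }\partial\Omega(t),\\
\eta_t=u\circ\eta,\qquad (\eta,u)|_{t=0}&=(\Id,u_0)&&\text{in }\Omega_0.
\end{alignat}
\end{subequations}
Here $\nu,\sigma>0$, $\Def u=\nabla u+(\nabla u)^T$, $n$ is the exterior unit
normal, and $\mathcal H=-\dv n$.

Local solvability of \eqref{ns} is due to Solonnikov \cite{Sol92}, who worked in
Lagrangian coordinates and in fractional anisotropic Sobolev spaces. Layers of
fluid were treated by Beale \cite{Beale}, Allain \cite{Allain} and Tani
\cite{Tani}, and a semigroup approach was given by Schweizer \cite{Schweizer}.
The maximal $L^p$-regularity theory is presented in \cite{PS,Shibata}; it
proceeds from the symbol of a half-space problem to a general domain by
localization. Coutand and Shkoller \cite{CS} took $u_0\in H^2$ and constructed a
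velocity in $L^2(0,T;H^3)\cap H^1(0,T;H^1)$ by energy methods. Their argument
passes through a Galerkin scheme, difference quotients in a half-space, an
iteration in each boundary chart, a second iteration for a problem with variable
coefficients, and the Tychonoff theorem.

The proof given here needs none of these steps, and no Laplace transform or
fractional time derivative. The only fact about the Stokes system that we quote
is the textbook regularity theorem for the \emph{stationary} problem with
prescribed traction, in which surface tension plays no part. Three observations
make this possible. First, the linearized problem splits into two self-adjoint
equations with a triangular coupling (Section \ref{s:split}). Second, the form
domain of the traction-free Stokes operator carries no boundary condition, so a
force in $L^2(0,T;H^1)$ produces a velocity in $L^2(0,T;H^3)$ without the
equation being differentiated in time. Third, multiplication by $(\nabla\eta)^T$
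removes the pressure from the nonlinear part of the boundary condition. As a
result $p_t$ never enters the construction, and two product inequalities suffice
for the nonlinear terms in the Stokes system.

The time regularity of the pressure is read off at the end, and this reveals an
error in the statement of \cite[Theorem 5.1]{CS}: the assumption
$f_t\in L^2(0,T;H^1(\R^3)')$ does not imply that the pressure has a square
integrable time derivative. We prove all the other assertions of that theorem
under weaker hypotheses, and determine exactly when this one holds. It does hold
under the hypotheses of the uniqueness part of \cite{CS}. The details of the
comparison are in Section \ref{s:main}.

Several ingredients have a history. Splitting a viscous free-surface flow by
means of auxiliary stationary Stokes problems goes back to Krein \cite{Krein}.
It was developed for small oscillations of capillary liquids by Kopachevsky and
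Krein \cite{KK,Kop}, and this is the closest precedent for our linear argument.
The operator taking normal stress to normal velocity governs the
quasistationary drop \cite{GP,Sol99}. For periodic layers, its invertibility
and coercivity are proved by Banihashemi and Nguyen \cite{BN}; we derive these
properties from a scalar identity modeled on the Papkovich-Neuber
representation. For the Neumann Stokes operator and its fractional powers see
\cite{MMW}. Taking the curvature as an unknown is familiar from the inviscid
theory \cite{SZ}. The Lagrangian linearization is Solonnikov's, and the use of a
topological fixed-point theorem to admit rough forces is taken from \cite{CS}.

\section{The basic splitting}\label{s:split}
This section only explains the plan. Write $S(v,q)=\nu\Def v-qI$, let $N$ be the
exterior unit normal to $\Gamma_0$, and let $\triangle_0$ be the Laplace-Beltrami
operator of $\Gamma_0$. With $\theta$ standing for $\sigma\mathcal H$, the
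principal part of the linearized problem is
\[
v_t=\dv S(v,q),\qquad \dv v=0,\qquad S(v,q)N=\theta N,\qquad
\theta_t=\sigma\triangle_0(v\cdot N).
\]
One cannot simply iterate between $\theta$ and $v$, because each round loses a
derivative. Instead, let $W\theta$ be the stationary Stokes flow with traction
$\theta N$, and put $M\theta=W\theta\cdot N$. Up to terms of order zero,
$\theta$ and $w=v-W\theta$ satisfy
\[
w_t+Aw=-W\theta_t,\qquad
\theta_t-\sigma\triangle_0M\theta=\sigma\triangle_0(w\cdot N),
\]
where $A$ is the traction-free Stokes operator. The operator $-\triangle_0M$ has
order one and is a product of two nonnegative symmetric operators, so it is
symmetric for the form defined by $M$. The term
$W\theta_t=\sigma W\triangle_0(v\cdot N)$ is bounded in $H^1$ by the $H^2$ norm
of $v$, whereas we shall control the $H^3$ norm. It is therefore of lower order,
and the two equations can be solved one after the other.

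\section{The Lagrangian equations}
Put $v=u\circ\eta$, $q=p\circ\eta$, $F=f\circ\eta$, and
\[
\eta(t)=\Id+\int_0^tv\,ds,\qquad a=(\nabla\eta)^{-1},\qquad
D_\eta v=\nabla v\,a+(\nabla v\,a)^T,\qquad J=|a^TN|.
\]
Our conventions are $(\nabla v)^i_k=v^i_{,k}$ and $(\dv G)^i=G^i_{j,j}$, with
summation over repeated indices. Let $g$ be the metric induced on $\Gamma_0$ by
$\eta$. For a fixed $\kappa\in\{0,1\}$ we consider
\begin{subequations}\label{nsl}
\begin{alignat}{2}
v_t-\nu\dv(\nabla v\,aa^T)+a^T\nabla q&=F
 &\quad&\text{in }(0,T)\times\Omega_0,\label{nsl.a}\\
\tr(\nabla v\,a)&=0&&\text{in }(0,T)\times\Omega_0,\label{nsl.b}\\
(\nu D_\eta v-qI)\,a^TN&=\sigma J^\kappa\triangle_g\eta
 &&\text{on }(0,T)\times\Gamma_0,\label{nsl.c}\\
v(0)&=u_0&&\text{in }\Omega_0.
\end{alignat}
\end{subequations}
The case $\kappa=0$ is the system (3.2) of \cite{CS}, and $\kappa=1$ is the exact
transcription of \eqref{ns}. The proof is the same for both.

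The unit normal to $\eta(\Gamma_0)$ is $n=a^TN/J$. In coordinates on $\Gamma_0$,
Gauss's formula reads
$\triangle_g\eta=(g^{\alpha\beta}n\cdot\partial_\alpha\partial_\beta\eta)\,n$.
Hence the right side of \eqref{nsl.c} is $K(\eta)\,a^TN$, where
\begin{equation}\label{K}
K(\eta)=\sigma J^{\kappa-1}g^{\alpha\beta}\,n\cdot
\partial_\alpha\partial_\beta\eta .
\end{equation}
Since $(\nabla\eta)^Ta^T=I$, multiplication by $(\nabla\eta)^T$ turns
\eqref{nsl.c} into the equivalent condition
\begin{equation}\label{bc}
\nu(\nabla\eta)^TD_\eta v\,a^TN-qN=K(\eta)N .
\end{equation}

\section{Notation and classical facts}
We write $H^k=H^k(\Omega_0)$ for scalars, vectors and matrices alike, with norm
$\|\cdot\|_k$, and $(\cdot,\cdot)$ for the inner product of $L^2(\Omega_0)$. The
norm of $H^s(\Gamma_0)$ is
$|\theta|_s=\|(1-\triangle_0)^{s/2}\theta\|_{L^2(\Gamma_0)}$, and
$\langle\cdot,\cdot\rangle$ is the duality on $\Gamma_0$. The spaces $\Ldiv$ and
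$\Hdiv$ consist of all divergence-free fields in $L^2$ and $H^1$, with no
boundary condition. We abbreviate $L^p(0,T;E)$ to $L^pE$. Throughout $T\le1$,
and constants $C$ do not depend on $T$.

For $k=2,3$, let $V^k(T)$ be the space of $w$ with finite norm
\[
\|w\|_{V^k}=\|w\|_{L^2H^k}+\|w_t\|_{L^2H^{k-2}}+\|w(0)\|_{k-1}.
\]
Extending $w$ to $\R^3$ and differentiating $\|w\|^2_{H^{k-1}(\R^3)}$ in time
gives
\begin{equation}\label{sup}
\|w\|_{L^\infty H^{k-1}}\le C\|w\|_{V^k},\qquad\text{and so}\qquad
\|w\|_{L^2H^{k-1}}\le C\sqrt T\,\|w\|_{V^k}.
\end{equation}

Because $H^2\subset C^0(\overline\Omega_0)\cap W^{1,4}$, multiplication by
elements of $H^2$ is bounded on $L^2$, $H^1$ and $H^2$. For the same reason, if
$\mu$ is smooth near $\overline\Omega_0\times\{I\}$, then
$\eta\mapsto\mu(\cdot,\nabla\eta)$ is a smooth map from a neighborhood of $\Id$
in $H^3$ into $H^2$.

We use the usual regularity theory for the Dirichlet Laplacian $\triangle_D$. It
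shows that the orthogonal projection
$\mathbb P=I-\nabla\triangle_D^{-1}\dv$ of $L^2$ onto $\Ldiv$ maps $H^1$
boundedly onto $\Hdiv$. In particular $\Hdiv$ is dense in $\Ldiv$. It also shows
that the Dirichlet-to-Neumann map $\Lambda$ for harmonic functions is bounded
from $H^{s+1}(\Gamma_0)$ to $H^s(\Gamma_0)$ for $s=-\frac12,\frac12,\frac32$.

By Korn's inequality, the form
\[
\fa(w,\phi)=(w,\phi)+\tfrac\nu2(\Def w,\Def\phi)
\]
is an inner product on $H^1$ equivalent to the usual one.

\begin{lemma}[Stationary Stokes problem]\label{stokes}
For $\ell\in(H^1)'$ and $d\in L^2$ there is a unique
$(w,\pi)\in H^1\times L^2$, depending boundedly on $(\ell,d)$, such that
\begin{equation}\label{weak}
\dv w=d,\qquad \fa(w,\phi)-(\pi,\dv\phi)=\ell(\phi)\quad\forall\phi\in H^1.
\end{equation}
If $\ell(\phi)=(h,\phi)+\langle\tau,\phi\rangle$ and $k\in\{0,1\}$, then
\[
\|w\|_{k+2}+\|\pi\|_{k+1}\le C\big(\|h\|_k+\|d\|_{k+1}+|\tau|_{k+\frac12}\big)
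\]
whenever the right side is finite. In that case $w-\dv S(w,\pi)=h$ in $\Omega_0$
and $S(w,\pi)N=\tau$ on $\Gamma_0$.
\end{lemma}
The first assertion follows from the Lax-Milgram lemma, since
$\nabla\triangle_D^{-1}$ is a right inverse of $\dv:H^1\to L^2$. The second is
the classical regularity theorem for the traction problem
\cite{ADN}, \cite[Section IV.7]{BF}. (One may remove $d$ by subtracting
$\nabla\triangle_D^{-1}d$, and move the term $w$ to the right side.)

\begin{lemma}\label{spectral}
Let $L$ be a positive self-adjoint operator with compact inverse on a Hilbert
space $E$, and let $E_j=D(L^{j/2})$ have the norm $\|L^{j/2}\cdot\|_E$. For
$j\ge0$, $\varphi\in L^2E_j$ and $y_0\in E_{j+1}$, the problem $y_t+Ly=\varphi$,
$y(0)=y_0$ has a unique solution with
\[
\|y_t\|^2_{L^2E_j}+\|y\|^2_{L^2E_{j+2}}\le
\|\varphi\|^2_{L^2E_j}+\|y_0\|^2_{E_{j+1}}.
\]
\end{lemma}
\begin{proof}
Expand in eigenvectors. Squaring the scalar equation $y'+\lambda y=\varphi$ gives
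\[
\int_0^T(y'^2+\lambda^2y^2)\,dt+\lambda y(T)^2
=\int_0^T\varphi^2dt+\lambda y(0)^2 .
\]
Multiply by $\lambda^j$ and sum over the eigenvectors.
\end{proof}

\section{The main theorem}\label{s:main}

\begin{theorem}\label{main}
Let $\Omega_0\subset\R^3$ be smooth, open and bounded, and let $\nu,\sigma>0$.
Assume that
\begin{equation}\label{comp}
u_0\in H^2,\qquad\dv u_0=0,\qquad
[\Def u_0\,N]_{\operatorname{tan}}=0\ \text{ on }\Gamma_0,
\end{equation}
and that $f\in L^2(0,T_*;H^1(\R^3))$ for some $T_*>0$.

\emph{Existence.} For some $\bar T\in(0,T_*]$, depending only on $\Omega_0$,
$\nu$, $\sigma$ and the norms of $u_0$ and $f$, problem \eqref{nsl} has a
solution with $v\in V^3(\bar T)$ and $q\in L^2(0,\bar T;H^2)$. The maps
$\eta(t)$ are volume-preserving embeddings, $\eta\in C^0([0,\bar T];H^3)$, and
$\sigma\triangle_g\eta\in L^2(0,\bar T;H^{\frac32}(\Gamma_0))$.

\emph{Uniqueness.} If $f\in L^2(0,\bar T;H^2_{\rm loc}(\R^3))$, then for every
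$T\le\bar T$ this is the only solution in $V^3(T)\times L^2(0,T;H^2)$.

\emph{Time regularity of the pressure.} Let $q_F$ be the solution of
\begin{equation}\label{qF}
\dv(aa^T\nabla q_F)=\dv(aF)\ \text{ in }\Omega_0,\qquad
q_F=0\ \text{ on }\Gamma_0 .
\end{equation}
Then $q-q_F\in V^2(\bar T)$, so that $q\in V^2(\bar T)$ if and only if
$q_F\in V^2(\bar T)$. This is the case if
\begin{equation}\label{Ft}
F_t\in L^2(0,\bar T;H^1(\Omega_0)'),
\end{equation}
and \eqref{Ft} holds whenever $f_t\in L^2(0,\bar T;L^{6/5}_{\rm loc}(\R^3))$.
\end{theorem}

\begin{remark}\rm
Theorem 5.1 of \cite{CS} assumes \eqref{comp} and
\begin{equation}\label{fCS}
f\in L^2(0,\bar T;H^1(\R^3)),\qquad f_t\in L^2(0,\bar T;H^1(\R^3)').
\end{equation}
It asserts our existence statement together with $q\in V^2(\bar T)$. For
uniqueness it assumes in addition that $f$, $\nabla f$ and $f_t$ are Lipschitz in
$x$, uniformly in $t$. Combined with \eqref{fCS}, the Lipschitz conditions give
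$f\in L^2H^2_{\rm loc}$ and $f_t\in L^2L^\infty_{\rm loc}$, and Theorem
\ref{main} then yields every conclusion of \cite[Theorem 5.1]{CS}. Under
\eqref{fCS} alone it yields every conclusion of the existence part except
$q_t\in L^2L^2$.
\end{remark}

This exception cannot be removed.

\begin{proposition}\label{counter}
Let $\Omega_0$ be the unit ball and $u_0=0$. There is a force $f$ satisfying
\eqref{fCS} for which \eqref{nsl} has no solution in $V^3(T)\times V^2(T)$ for
any $T>0$.
\end{proposition}

\begin{remark}\rm
The time derivative of the force enters the proof in \cite{CS} in the form
\eqref{Ft}, which is inferred from \eqref{fCS} in \cite[Lemma 8.7]{CS}. However,
an element of $H^1(\R^3)'$ restricts only to $H^1_0(\Omega_0)'$, and not to
$H^1(\Omega_0)'$. The theorem of \cite{CS} becomes correct if its hypothesis on
$f_t$ is read as \eqref{Ft}, or if $H^1(\R^3)'$ is replaced by $L^{6/5}(\R^3)$.
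Theorem \ref{main} contains both versions.
\end{remark}

\section{The linear problem}
We keep the curvature as a separate unknown, and consider
\begin{subequations}\label{lin}
\begin{alignat}{2}
v_t-\nu\triangle v+\nabla q=h,\qquad\dv v&=d
 &\quad&\text{in }(0,T)\times\Omega_0,\label{lin.a}\\
S(v,q)N&=\theta N+GN&&\text{on }(0,T)\times\Gamma_0,\label{lin.b}\\
\theta_t&=\sigma\triangle_0(v\cdot N)+b&&\text{on }(0,T)\times\Gamma_0,
 \label{lin.c}\\
(v,\theta)|_{t=0}&=(u_0,\theta_0),
\end{alignat}
\end{subequations}
where $G$ is a matrix field on $\Omega_0$. The function spaces are
\begin{align*}
X_T&=V^3(T)\times L^2H^2,\\
\Theta_T&=\{\theta\in L^2H^{\frac32}(\Gamma_0)\ |\
 \theta_t\in L^2H^{\frac12}(\Gamma_0)\},\\
Y_T&=\{(h,d,G,b)\in L^2H^1\times V^2(T)\times V^2(T)\times
 L^2H^{\frac12}(\Gamma_0)\ |\ d(0)=0,\ G(0)=0\}.
\end{align*}
Each is normed by the sum of the indicated norms, with $|\theta(0)|_{\frac12}$
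added in the case of $\Theta_T$.

\begin{theorem}\label{linear}
There are $T_0>0$ and $C_0\ge1$, depending only on $\Omega_0$, $\nu$ and
$\sigma$, with the following property. If $T\le T_0$, $u_0$ satisfies
\eqref{comp}, $\theta_0\in H^{\frac32}(\Gamma_0)$ and $(h,d,G,b)\in Y_T$, then
\eqref{lin} has a unique solution $(v,q,\theta)\in X_T\times\Theta_T$, and
\begin{equation}\label{est}
\|(v,q)\|_{X_T}+\|\theta\|_{\Theta_T}\le
C_0\big(\|u_0\|_2+|\theta_0|_{\frac32}+\|(h,d,G,b)\|_{Y_T}\big).
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{linear}}

\subsection{The operator in the interior}\label{s:A}
Let $A$ be the self-adjoint operator on $\Ldiv$ associated with the form $\fa$ on
$\Hdiv$. It is positive with compact inverse, and $D(A^{1/2})=\Hdiv$.

If $w\in D(A)$, then $w$ is the velocity given by Lemma \ref{stokes} for
$\ell=(Aw,\cdot)$ and $d=0$, since the two solve the same variational problem on
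$\Hdiv$. Hence every $w\in D(A^{3/2})$ has a pressure $\pi_w$, linear in $w$,
with
\begin{equation}\label{A}
Aw=w-\dv S(w,\pi_w),\quad S(w,\pi_w)N=0,\quad
\|w\|_3+\|\pi_w\|_2\le C\|Aw\|_1 .
\end{equation}

Conversely, let $w$ satisfy the conditions \eqref{comp}, and let $\pi\in H^1$ be
a bounded extension of $\nu N\cdot\Def w\,N$. Then $S(w,\pi)N=0$, so
$\fa(w,\phi)=(w-\dv S(w,\pi),\phi)$ for all $\phi\in\Hdiv$. Thus $w\in D(A)$ and
$\|Aw\|_0\le C\|w\|_2$.

\subsection{The operator on the boundary}
For $\theta\in H^{-\frac12}(\Gamma_0)$, let $(W\theta,\Pi\theta)$ solve
\eqref{weak} with $d=0$ and $\ell(\phi)=\langle\theta,\phi\cdot N\rangle$. Put
$M\theta=W\theta\cdot N$ on $\Gamma_0$. By Lemma \ref{stokes} and the trace
theorem,
\begin{equation}\label{W}
\|W\theta\|_{s+\frac32}+\|\Pi\theta\|_{s+\frac12}+|M\theta|_{s+1}
\le C|\theta|_s,\qquad s=-\tfrac12,\tfrac12,\tfrac32 .
\end{equation}
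Taking $\phi=W\zeta$ gives
$\langle\theta,M\zeta\rangle=\fa(W\theta,W\zeta)$, so $M$ is symmetric and
nonnegative. The next lemma says that it is elliptic.

\begin{lemma}\label{parametrix}
There is an operator $\mathcal R$, bounded from $H^s(\Gamma_0)$ to
$H^{s+1}(\Gamma_0)$ for $s=\pm\frac12$, such that
\begin{equation}\label{id}
\theta=2\nu\Lambda M\theta+\mathcal R\theta\qquad
\forall\theta\in H^{-\frac12}(\Gamma_0).
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho\in C^\infty(\overline\Omega_0)$ equal $-\operatorname{dist}(\cdot,
\Gamma_0)$ near $\Gamma_0$, so that $\rho=0$, $\nabla\rho=N$ and
$\nabla^2\rho\,N=0$ on $\Gamma_0$. Suppose first that
$\theta\in H^{\frac32}(\Gamma_0)$, and put $(w,\pi)=(W\theta,\Pi\theta)$ and
\[
\psi=2\nu\,w\cdot\nabla\rho-\rho\,\pi\in H^2 .
\]
On $\Gamma_0$ we have $\psi=2\nu M\theta$ and
$\partial_N\psi=N\cdot S(w,\pi)N=\theta$. In $\Omega_0$ we have
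$\nu\triangle w=w+\nabla\pi$ and $\triangle\pi=0$. The terms containing
$\nabla\pi$ therefore cancel in $\triangle\psi$, and
\[
\triangle\psi=2w\cdot\nabla(\rho+\nu\triangle\rho)
+4\nu\,w^i_{,j}\,\rho_{,ij}-\pi\triangle\rho=:\mathcal R_0\theta .
\]
So $\psi$ is the sum of the harmonic extension of $2\nu M\theta$ and
$\triangle_D^{-1}\mathcal R_0\theta$. Taking normal derivatives gives \eqref{id}
with $\mathcal R=\partial_N\triangle_D^{-1}\mathcal R_0$. By \eqref{W},
$\mathcal R_0$ maps $H^s(\Gamma_0)$ to $H^{s+\frac12}$ for $s=\pm\frac12$, which
gives the bounds on $\mathcal R$. The identity extends to
$H^{-\frac12}(\Gamma_0)$ by density.
\end{proof}

Since $M$ annihilates constants, we add a smoothing term to it, and define
\[
M_1=M+(1-\triangle_0)^{-1},\qquad
B=\sigma(1-\triangle_0)M_1=-\sigma\triangle_0M+\sigma(M+1).
\]

\begin{lemma}\label{B}
The form $[\theta,\zeta]=\langle\theta,M_1\zeta\rangle$ is an inner product on
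$H^{-\frac12}(\Gamma_0)$ equivalent to the usual one. For this inner product $B$
is positive and self-adjoint with compact inverse, and
$D(B)=H^{\frac12}(\Gamma_0)$ and $D(B^2)=H^{\frac32}(\Gamma_0)$, with equivalent
norms.
\end{lemma}
\begin{proof}
The operator $\mathcal R$ is compact on $H^{-\frac12}(\Gamma_0)$, so Ehrling's
inequality gives
$|\mathcal R\theta|_{-\frac12}\le\frac12|\theta|_{-\frac12}+C|\theta|_{-1}$. By
\eqref{id} and the trace theorem,
\[
|\theta|_{-\frac12}^2\le C\big(|M\theta|^2_{\frac12}+|\theta|_{-1}^2\big)
\le C\big(\fa(W\theta,W\theta)+|\theta|_{-1}^2\big)=C[\theta,\theta].
\]
This proves the first claim. It also shows that
$M_1:H^s(\Gamma_0)\to H^{s+1}(\Gamma_0)$ is an isomorphism for $s=-\frac12$.

If $s=\pm\frac12$, $\theta\in H^s(\Gamma_0)$ and
$M_1\theta\in H^{s+2}(\Gamma_0)$, then $M\theta\in H^{s+2}(\Gamma_0)$, and
\eqref{id} gives $\theta\in H^{s+1}(\Gamma_0)$. So $M_1$ is an isomorphism for
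$s=\frac12$ and $s=\frac32$ as well. Consequently $B$ is an isomorphism from
$H^{\frac12}(\Gamma_0)$ to $H^{-\frac12}(\Gamma_0)$, and from
$H^{\frac32}(\Gamma_0)$ to $H^{\frac12}(\Gamma_0)$. Finally, for
$\theta,\zeta\in H^{\frac12}(\Gamma_0)$,
\[
[B\theta,\zeta]=\sigma\langle(1-\triangle_0)M_1\theta,M_1\zeta\rangle ,
\]
which is symmetric and positive. A symmetric surjective operator is
self-adjoint, and the lemma follows.
\end{proof}

\subsection{Reduction to $d=0$ and $G=0$}
At each time, let $(w,\pi)$ solve \eqref{weak} with divergence $d$ and with
\[
\ell(\phi)=(G,\nabla\phi)=-(\dv G,\phi)+\langle GN,\phi\rangle .
\]
By Lemma \ref{stokes}, the time-independent linear map $(d,G)\mapsto(w,\pi)$ is
bounded from $L^2$ to $H^1\times L^2$, and from $H^2$ to $H^3\times H^2$. Hence
\[
\|(w,\pi)\|_{X_T}\le C(\|d\|_{V^2}+\|G\|_{V^2}),\qquad w(0)=0,\qquad
S(w,\pi)N=GN .
\]
Subtracting $(w,\pi)$ from $(v,q)$ removes $d$ and $G$. It changes $h$ by
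$-w_t+\nu\triangle w-\nabla\pi\in L^2H^1$ and $b$ by
$\sigma\triangle_0(w\cdot N)\in L^2H^{\frac12}(\Gamma_0)$. We may thus assume
that $d=0$ and $G=0$.

\subsection{Existence}
Let $Z_T=L^2H^2\times L^2H^{\frac12}(\Gamma_0)$. Given
$(\bar v,\bar\theta)\in Z_T$, we solve in succession
\begin{alignat}{2}
w_t+Aw&=\mathbb P(h+\bar v)-W\big(\sigma\triangle_0(\bar v\cdot N)+b\big),
 &\qquad w(0)&=u_0-W\theta_0,\label{eqw}\\
\theta_t+B\theta&=\sigma\triangle_0(w\cdot N)+b+\sigma(M+1)\bar\theta,
 &\theta(0)&=\theta_0,\label{eqth}
\end{alignat}
and set $v=w+W\theta$. Let $\mathcal D$ denote the sum of the norms of the data
on the right of \eqref{est}.

By \eqref{W} with $s=-\frac12$, the right side of \eqref{eqw} lies in $L^2\Hdiv$,
with norm at most $C(\mathcal D+\|\bar v\|_{L^2H^2})$. The initial value
satisfies \eqref{comp}, so it belongs to $D(A)$ by Section \ref{s:A}. Lemma
\ref{spectral} with $j=1$, together with \eqref{A}, gives
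\[
\|(w,\pi_w)\|_{X_T}\le C(\mathcal D+\|\bar v\|_{L^2H^2}).
\]
In particular $w\cdot N\in L^2H^{\frac52}(\Gamma_0)$, so the right side of
\eqref{eqth} lies in $L^2H^{\frac12}(\Gamma_0)=L^2D(B)$. Also
$\theta_0\in D(B^2)$. Lemma \ref{spectral} with $j=2$ and Lemma \ref{B} now bound
$\theta$ in $\Theta_T$, and \eqref{W} bounds $(W\theta,\Pi\theta)$ in $X_T$.
Altogether,
\begin{equation}\label{step}
\|(v,\pi_w+\Pi\theta)\|_{X_T}+\|\theta\|_{\Theta_T}\le
C\big(\mathcal D+\|(\bar v,\bar\theta)\|_{Z_T}\big).
\end{equation}
On the other hand, by \eqref{sup},
\begin{equation}\label{gain}
\|(v,\theta)\|_{Z_T}\le C\sqrt T\big(\|v\|_{V^3}+\|\theta\|_{\Theta_T}\big).
\end{equation}
Differences obey the same estimates with $\mathcal D=0$. For $T\le T_0$, with
$T_0$ small, the affine map $(\bar v,\bar\theta)\mapsto(v,\theta)$ is therefore a
contraction of $Z_T$.

At the fixed point, \eqref{eqth} becomes
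$\theta_t=\sigma\triangle_0(M\theta+w\cdot N)+b$, which is \eqref{lin.c}. Then
\eqref{eqw} reads $v_t+Aw=\mathbb Ph+v$. We combine this with \eqref{A} and with
$W\theta=\dv S(W\theta,\Pi\theta)$, and put
\[
q=\pi_w+\Pi\theta+\triangle_D^{-1}\dv h .
\]
The result is $v_t-\dv S(v,q)=h$ and $S(v,q)N=\theta N$. Since $\dv v=0$ and
$v(0)=u_0$, this solves \eqref{lin}. Estimate \eqref{est} follows from
\eqref{step} and \eqref{gain}.

\subsection{Uniqueness}
If all the data vanish, then $\theta=\sigma\triangle_0\zeta$ with
$\zeta=\int_0^tv\cdot N\,ds$. Testing \eqref{lin.a} with $v$ gives
\[
\frac d{dt}\Big(\|v\|_0^2+\sigma\int_{\Gamma_0}|\nabla_{\Gamma_0}\zeta|^2dS\Big)
+\nu\|\Def v\|_0^2=0 .
\]
So $v=0$ and $\theta=0$. Then $\nabla q=0$ and $q|_{\Gamma_0}=0$, whence $q=0$.
\qed

\section{The nonlinear problem as a fixed-point equation}

\subsection{The curvature map}
In \eqref{K}, the quantities $J$, $g^{\alpha\beta}$ and $n$ are smooth functions
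of $(x,\nabla\eta)$. Summing over finitely many charts with a partition of
unity, we see that $K(\eta)$ is the trace on $\Gamma_0$ of an expression
\[
c^{jk}(x,\nabla\eta)\cdot\eta_{,jk}+c(x,\nabla\eta)
\]
with smooth $c^{jk}$ and $c$. Thus $K$ is a smooth map from a neighborhood of
$\Id$ in $H^3$ to $H^{\frac12}(\Gamma_0)$, and $\theta_0:=K(\Id)$ is a smooth
function.

By \eqref{K}, $K'(\Id)w$ equals
$\sigma g_0^{\alpha\beta}N\cdot\partial_\alpha\partial_\beta w$ plus terms of
order at most one in $w$ with smooth coefficients, where $g_0$ is the metric of
$\Gamma_0$. The same is true of $\sigma\triangle_0(w\cdot N)$. Therefore
\begin{equation}\label{K1}
K'(\Id)w=\sigma\triangle_0(w\cdot N)+K_1w,\qquad
|K_1w|_{\frac12}\le C\|w\|_2 .
\end{equation}

Let $\mathcal U=\{\eta\in H^3\ |\ \|\eta-\Id\|_3\le r\}$. We fix $r>0$ so small
that the following hold on $\mathcal U$.
\begin{itemize}
\item[(U1)] $\eta-\Id$ has Lipschitz constant at most $\frac14$ on
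$\overline\Omega_0$. (Extend it to $\R^3$ and use $H^3\subset W^{1,\infty}$.)
\item[(U2)] $K$, and the finitely many maps $\eta\mapsto\mu(\nabla\eta)$ and
$\eta\mapsto\mu'(\nabla\eta)$ used below, are bounded together with their first
two derivatives.
\item[(U3)] The operator $\triangle_a=\dv(aa^T\nabla\,\cdot\,)$ is an isomorphism
from $H^2\cap H^1_0$ to $L^2$. (It is close to $\triangle_D$ in norm.)
\end{itemize}
If $\|(v,q)\|_{X_T}\le R$ and $R\sqrt T\le r$, then $\eta(t)\in\mathcal U$ for
all $t\le T$.

\subsection{The nonlinear terms}
For such a $z=(v,q)$, define $\mathcal Q(z)=(h,d,G,b)$ by
\begin{align*}
h&=\nu\dv\big(\nabla v\,(aa^T-I)\big)+(I-a^T)\nabla q,
 &d&=\tr\big(\nabla v\,(I-a)\big),\\
G&=\nu\big(\Def v-(\nabla\eta)^TD_\eta v\,a^T\big),
 &b&=\big(K'(\eta)-K'(\Id)\big)v+K_1v .
\end{align*}

\begin{lemma}\label{Q}
For each $R$ there is a constant $C_R$ such that, if $R\sqrt T\le r$, then
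$\mathcal Q$ maps the closed ball of radius $R$ about $0$ in $X_T$ into $Y_T$,
and on this ball
\[
\|\mathcal Q(z)-\mathcal Q(\tilde z)\|_{Y_T}\le
C_R\sqrt T\,\|z-\tilde z\|_{X_T}.
\]
Moreover $\mathcal Q(0)=0$.
\end{lemma}
\begin{proof}
Put $\delta=\|z-\tilde z\|_{X_T}$. By the Cauchy-Schwarz inequality and
\eqref{sup},
\begin{equation}\label{diff}
\|\eta-\tilde\eta\|_{L^\infty H^3}\le\sqrt T\,\delta,\qquad
\|v-\tilde v\|_{L^\infty H^2}\le C\delta .
\end{equation}
The components $h$, $d$ and $G$ are finite sums of terms $m\nabla v$,
$\dv(m\nabla v)$ and $m\nabla q$, the last two occurring only in $h$. Here
$m=\mu(\nabla\eta)$, with $\mu$ smooth and $\mu(I)=0$. In particular $m(0)=0$,
so $d(0)=0$ and $G(0)=0$. Set
\[
\|m\|_*=\|m\|_{L^\infty H^2}+\|m_t\|_{L^2H^1}.
\]
Since $m_t=\mu'(\nabla\eta)\nabla v$, (U2) and \eqref{diff} give
$\|m_t-\tilde m_t\|_{L^\infty H^1}\le C_R\delta$. It follows that
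\[
\|m-\tilde m\|_*\le C_R\sqrt T\,\delta,\qquad\|m\|_*\le C_R\sqrt T,
\]
the second bound being the case $\tilde z=0$ of the first. Next, for any $m$
with $m(0)=0$,
\begin{equation}\label{prod}
\|mw\|_{L^2H^1}\le C\|m\|_*\|w\|_{L^2H^1},\qquad
\|mw\|_{V^2}\le C\|m\|_*\|w\|_{V^2}.
\end{equation}
Indeed, $H^2$ multiplies $L^2$, $H^1$ and $H^2$, and the only remaining term is
$\|m_tw\|_{L^2L^2}\le\|m_t\|_{L^2L^4}\|w\|_{L^\infty L^4}$, which is controlled
by \eqref{sup}. We write $mw-\tilde m\tilde w=m(w-\tilde w)+(m-\tilde m)\tilde w$
and apply \eqref{prod} with $w=\nabla q\in L^2H^1$ and with
$w=\nabla v\in V^2(T)$. This proves the estimate for $h$, $d$ and $G$.

Finally,
\[
b-\tilde b=\big(K'(\eta)-K'(\Id)\big)(v-\tilde v)
+\big(K'(\eta)-K'(\tilde\eta)\big)\tilde v+K_1(v-\tilde v).
\]
By (U2), \eqref{K1} and \eqref{diff}, each term is bounded in
$L^2H^{\frac12}(\Gamma_0)$ by $C_R\sqrt T\,\delta$.
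\end{proof}

For $y\in Y_T$, let $\mathcal S(y)=(v,q)$ be given by Theorem \ref{linear}, with
initial data $u_0$ and $\theta_0=K(\Id)$. We identify $F\in L^2H^1$ with
$(F,0,0,0)\in Y_T$.

\begin{lemma}\label{equiv}
Let $T\le T_0$ and $\sqrt T\,\|z\|_{X_T}\le r$. Then $z=(v,q)$ solves
\eqref{nsl} if and only if $z=\mathcal S(\mathcal Q(z)+F)$. In that case
$K(\eta)\in\Theta_T$.
\end{lemma}
\begin{proof}
Consider \eqref{lin} with the data $\mathcal Q(z)+F$. Equations \eqref{lin.a} are
\eqref{nsl.a} and \eqref{nsl.b} rearranged. By \eqref{K1}, equation
\eqref{lin.c} says that $\theta_t=K'(\eta)\eta_t$. Together with the initial
condition, it is equivalent to $\theta=K(\eta)$. For this $\theta$,
\eqref{lin.b} is \eqref{bc}. So a fixed point solves \eqref{nsl}.

Conversely, let $z$ solve \eqref{nsl} and put $\theta=K(\eta)$. Then
$(v,q,\theta)$ solves \eqref{lin}. We have
$\theta_t\in L^2H^{\frac12}(\Gamma_0)$ by the chain rule, and
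$\theta\in L^2H^{\frac32}(\Gamma_0)$ by \eqref{lin.b}. The uniqueness in Theorem
\ref{linear} shows that $z$ is a fixed point.
\end{proof}

\section{Proof of the main theorem}
Let $\|f\|$ denote the norm of $f$ in $L^2(0,T_*;H^1(\R^3))$, and put
\[
R=1+2C_0\big(\|u_0\|_2+|\theta_0|_{\frac32}+2\|f\|\big).
\]
Choose $\bar T\le\min(T_0,T_*)$ with $2R\sqrt{\bar T}\le r$ and
$C_0C_{2R}\sqrt{\bar T}\le\frac12$. By Theorem \ref{linear} and Lemma \ref{Q},
for every $T\le\bar T$ and all $z,\tilde z$ of norm at most $2R$ in $X_T$,
\begin{equation}\label{contr}
\|\mathcal S(\mathcal Q(z)+F)-\mathcal S(\mathcal Q(\tilde z)+\tilde F)\|_{X_T}
\le\tfrac12\|z-\tilde z\|_{X_T}+C_0\|F-\tilde F\|_{L^2H^1}.
\end{equation}

\subsection{Existence}
Take $T=\bar T$, and let $\mathcal F$ be the closed ball of radius $2\|f\|$ in
$L^2H^1$. For $F\in\mathcal F$ we have $\|\mathcal S(F)\|_{X_T}\le R/2$. By
\eqref{contr}, $z\mapsto\mathcal S(\mathcal Q(z)+F)$ is then a contraction of the
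closed ball of radius $R$ in $X_T$. Its fixed point $z[F]$ is a Lipschitz
function of $F$. Let $\eta[F]$ be the corresponding flow. It remains to solve
\[
F=f\circ\eta[F].
\]

Let $\mathcal E$ be the closed subset of $C^0([0,T];C^1(\overline\Omega_0))$ on
which (U1) holds at every time. For $\eta\in\mathcal E$, each $\eta(t)$ is
injective, with $|\nabla\eta|\le\frac54$ in operator norm and
$\det\nabla\eta\ge(\frac34)^3$. Since $\frac54(\frac43)^{3/2}<2$, a change of
variables gives
\begin{equation}\label{compose}
\|f\circ\eta\|_{L^2H^1}\le2\|f\| .
\end{equation}
The map $\eta\mapsto f\circ\eta$ is continuous from $\mathcal E$ to $L^2H^1$.
This is clear if $f$ is smooth and compactly supported, and follows in general
from \eqref{compose} by density.

The flows $\eta[F]$ lie in $\mathcal E$ and satisfy
$\|\eta(t)-\eta(s)\|_3\le R|t-s|^{1/2}$. As $H^3$ embeds compactly in
$C^1(\overline\Omega_0)$, they form a relatively compact subset of $\mathcal E$
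by the Arzel\`a-Ascoli theorem. Thus $F\mapsto f\circ\eta[F]$ is a continuous map
of $\mathcal F$ into a compact subset of $\mathcal F$. Schauder's theorem
provides a fixed point, and by Lemma \ref{equiv}, $z=z[F]$ solves \eqref{nsl}.

Clearly $\eta\in C^0([0,T];H^3)$. By \eqref{nsl.b},
$\partial_t\det\nabla\eta=\tr(\nabla v\,a)\det\nabla\eta=0$, so the embeddings
$\eta(t)$ preserve volume. Finally,
$\sigma\triangle_g\eta=K(\eta)J^{-\kappa}a^TN$ is the product of a function in
$L^2H^{\frac32}(\Gamma_0)$ and a field in $L^\infty H^{\frac32}(\Gamma_0)$, and
$H^{\frac32}(\Gamma_0)$ is an algebra.

\subsection{Uniqueness}
Let $\tilde z\in X_T$ be another solution, with $T\le\bar T$. The function
$t\mapsto\|\tilde z\|_{X_t}$ is continuous and nondecreasing, and tends to
$\|u_0\|_2<R$ as $t\to0$. Let $T'$ be the largest time in $(0,T]$ at which it is
at most $2R$. For $t\le T'$ the segment
$\eta_s=\tilde\eta+s(\eta-\tilde\eta)$, $0\le s\le1$, lies in $\mathcal U$, and
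\[
f\circ\eta-f\circ\tilde\eta
=\int_0^1(\nabla f\circ\eta_s)(\eta-\tilde\eta)\,ds .
\]
Let $U\subset\R^3$ be a ball containing the ranges of all maps in $\mathcal U$,
and put $\delta(t)=\|z-\tilde z\|_{X_t}$. Changing variables as in
\eqref{compose}, we find
\[
\|(f\circ\eta-f\circ\tilde\eta)(t)\|_1
\le C\|f(t)\|_{H^2(U)}\|(\eta-\tilde\eta)(t)\|_3
\le C\|f(t)\|_{H^2(U)}\,\delta(t).
\]
Lemma \ref{equiv} and \eqref{contr}, applied on $(0,t)$, now give
\[
\delta(t)^2\le C\int_0^t\|f(s)\|^2_{H^2(U)}\,\delta(s)^2\,ds,\qquad t\le T' .
\]
By Gronwall's lemma $\tilde z=z$ on $(0,T')$. Hence
$\|\tilde z\|_{X_{T'}}\le R<2R$, which forces $T'=T$.

\subsection{Time regularity of the pressure}
Let $\theta=K(\eta)$. Since $\det\nabla\eta=1$, we have Piola's identity
$a^j_{i,j}=0$. The derivatives $a^k_i\partial_k$ commute, being the Eulerian
partial derivatives, so \eqref{nsl.b} gives $\dv((\nabla v\,a)^Ta^T)=0$. Thus
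\eqref{nsl.a}--\eqref{nsl.c} can be written as
\[
v_t-\dv\big((\nu D_\eta v-qI)a^T\big)=F,\qquad\dv(av)=0,\qquad
(\nu D_\eta v-qI)a^TN=\theta\,a^TN .
\]

Let $\phi\in H^2\cap H^1_0$ and $\psi=a^T\nabla\phi\in H^1$. At all times
$(av,\nabla\phi)=0$. Differentiating this in time, and using
$a_t=-a\nabla v\,a$, gives $(v_t,\psi)=(\nabla v\,a\,v,\psi)$. Also, by (U3),
\eqref{qF} has a unique solution $q_F\in L^2(H^2\cap H^1_0)$, and
\begin{equation}\label{veryweakF}
(q_F,\triangle_a\phi)=-(F,\psi).
\end{equation}
Testing the momentum equation with $\psi$ therefore yields, for almost every $t$
and all $\phi$,
\begin{equation}\label{veryweak}
(q-q_F,\triangle_a\phi)=(\nabla v\,a\,v,\psi)+\nu(D_\eta v\,a^T,\nabla\psi)
-\int_{\Gamma_0}\theta\,a^TN\cdot\psi\,dS .
\end{equation}

Regarded as a functional of $\phi\in H^2\cap H^1_0$, the right side is a
continuous polynomial in
\[
(a,v,\theta)\in H^2\times H^1\times H^{\frac12}(\Gamma_0).
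\]
Here we use only that $H^2$ multiplies $L^2$ and $H^1$, that $H^1\subset L^4$,
and the trace theorem. By (U3), the operator
$\triangle_a^{-1}:L^2\to H^2\cap H^1_0$ depends smoothly on $a\in H^2$. Taking
$\phi=\triangle_a^{-1}\zeta$ with $\zeta\in L^2$, we conclude that
$q-q_F\in L^2$ is a smooth function of $(a,v,\theta)$. Now
\[
(a,v,\theta)\in H^1\big(0,\bar T;H^2\times H^1\times H^{\frac12}(\Gamma_0)\big),
\]
because $v\in V^3(\bar T)$ and $\theta\in\Theta_{\bar T}$. The chain rule gives
$(q-q_F)_t\in L^2L^2$, and so $q-q_F\in V^2(\bar T)$.

In the same way, \eqref{veryweakF} shows that $q_F\in L^2$ is a smooth function
of $(a,F)\in H^2\times(H^1)'$. Hence \eqref{Ft} implies $q_F\in V^2(\bar T)$.
Finally, suppose that $f_t\in L^2L^{6/5}_{\rm loc}$. Since $v$ is bounded, the
map $(t,x)\mapsto(t,\eta(t,x))$ is bi-Lipschitz, and
\[
F_t=f_t\circ\eta+(\nabla f\circ\eta)\,v\in L^2L^{6/5}(\Omega_0)
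\subset L^2(H^1)' .
\]
This is \eqref{Ft}, and the proof of Theorem \ref{main} is complete. \qed

\section{Proof of Proposition \ref{counter}}
Choose $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and let $f=\nabla P$, where
\[
P(t,x)=\sum_{k\ge1}16^{-k}\sin(16^kt)\,\chi\big(2^k(|x|-1)\big).
\]
The $k$th term is supported in $\frac12<|x|<\frac32$ and is $O(2^{-k})$ in
$C^3(\R^3)$. Its time derivative is $O(2^{-k/2})$ in $L^2(\R^3)$. Hence
$f\in L^\infty H^2(\R^3)$ and $f_t=\nabla P_t\in L^\infty(H^1(\R^3)')$. So $f$
satisfies \eqref{fCS}, and also the uniqueness hypothesis of Theorem \ref{main}.

On the unit sphere $\triangle_0\Id=-2N$, and $P$ equals
$c(t)=\sum_{k\ge1}16^{-k}\sin(16^kt)$. Therefore
\[
v=0,\qquad\eta=\Id,\qquad q=P-c(t)+2\sigma
\]
solves \eqref{nsl}, with $q\in L^2H^2$. By Theorem \ref{main}, any solution in
$V^3(T)\times V^2(T)$ agrees with this one on some interval $(0,T')$. As
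$q=2\sigma-c(t)$ for $|x|<\frac12$, it would follow that $c'\in L^2(0,T')$.

But $c'=\sum_k\cos(16^kt)$ in the sense of distributions. For
$\varphi\in C_c^\infty(0,T')$ with $\int\varphi=1$, the rapid decay of the
Fourier transform of $\varphi$ gives
\[
\int c'(t)\,\varphi(t)\cos(16^kt)\,dt\longrightarrow\tfrac12
\qquad\text{as }k\to\infty .
\]
This contradicts the Riemann-Lebesgue lemma. \qed

\end{document}
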